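\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\fA}{\mathfrak{A}}
\newcommand{\fJ}{\mathfrak{J}}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{defin}[thm]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title[A $T1$ theorem for the Fredholm property]{A $T1$ theorem for the Fredholm property of Calder\'on-Zygmund operators}
\author{Claude}
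\date{Autonomous unpublished manuscript}

\begin{abstract}
We characterize the Calder\'on-Zygmund operators that are Fredholm on $L^2(\R^n)$. They are those for which $Tu=f$ and $T^*v=f$ can be solved, approximately and with a uniform bound, when $f$ is a remote translate or dilate of a test function. A finite-dimensional space of test functions suffices, and nothing is assumed about $T1$ and $T^*1$. We deduce a compactness criterion for the whole $C^*$-algebra generated by Calder\'on-Zygmund operators, together with exact formulas for essential norms and essential spectra. The results apply to the double layer potential on every Lipschitz graph.
\end{abstract}

\maketitle

\section{Introduction}

By a Calder\'on-Zygmund operator we mean a bounded operator $T$ on $L^2=L^2(\R^n;\C^m)$ such that
$$
Tf(x)=\int_{\R^n}K(x,y)f(y)\,dy
$$
off the support of $f$, where the $m\times m$ matrix $K$ obeys $|K(x,y)|\le C_K|x-y|^{-n}$ and, for some $0<\delta<1$,
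$$
|K(x,y)-K(x,y')|+|K(y,x)-K(y',x)|\le C_K\frac{|y-y'|^\delta}{|x-y|^{n+\delta}}\qquad\text{if } |y-y'|\le\tfrac12|x-y|.
$$
Multiplications by bounded functions are included. The \emph{constants} of $T$ are $n,m,\delta,C_K$ and an upper bound for $\|T\|$. For $g=(a,b)\in\R^{n+1}_+=(0,\infty)\times\R^n$, put $f_g(x)=a^{-n/2}f((x-b)/a)$. We write $g\to\infty$ when $a+a^{-1}+|b|\to\infty$, and $\DD=C_c^\infty(\R^n;\C^m)$.

Two properties of singular integrals are known to be decided by testing. The first is boundedness, by the theorem of David and Journ\'e \cite{DJ}.

\begin{thmA}
A singular integral with a kernel as above is $L^2$-bounded exactly when it is weakly bounded and $T1$ and $T^*1$ belong to $\mathrm{BMO}$.
\end{thmA}

The second is compactness, which was characterized by Villarroya \cite{V}. Call a bounded operator $A$ \emph{weakly compact} if $\la Af_g,h_g\ra\to0$ as $g\to\infty$ for all $f,h\in\DD$, and let $\mathrm{CMO}$ be the closure of $C_c^\infty$ in $\mathrm{BMO}$. Mitkovski and Stockdale \cite{MS} gave the criterion the following form.

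\begin{thmB}
A Calder\'on-Zygmund operator is compact exactly when it is weakly compact and $T1$ and $T^*1$ belong to $\mathrm{CMO}$.
\end{thmB}

See \cite{BLOT,StW} for further versions of Theorem B, and \cite{Li} for Theorem A with Dini kernels. In boundary value problems, compactness is a means to the Fredholm alternative; this is how it is used on $C^1$ domains \cite{FJR} and on regular Semmes-Kenig-Toro domains \cite{HMT}. On Lipschitz domains the double layer potential need not be compact, and Kenig's conjectured bound for its essential spectral radius has recently been disproved \cite{CS}. One would therefore like to test for the Fredholm property itself.

The usual tool is the method of limit operators \cite{RRS,LS,SW}. It applies to band-dominated operators, and so, in a wavelet basis, to the case $T1=T^*1=0$. It does not cover general paraproducts, and the weak limits of the rescalings of $T$ do not determine its essential spectrum (Remark \ref{sharp}). Nor can one apply Theorem A to an inverse, since the inverse of a Calder\'on-Zygmund operator need not be a Calder\'on-Zygmund operator \cite{Tch}. We show that a testing criterion holds nevertheless. Call $T$ \emph{weakly surjective} if there is $M<\infty$ such that
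\begin{equation}\label{ws}
\lim_{g\to\infty}\ \inf\big\{\|Tu-f_g\|:\ \|u\|\le M\|f\|\big\}=0\qquad\text{for every }f\in\DD.
\end{equation}

\begin{thm}\label{main}
A Calder\'on-Zygmund operator $T$ is Fredholm on $L^2$ if and only if $T$ and $T^*$ are weakly surjective.
\end{thm}

In fact a finite-dimensional space of test functions is enough, and the same test decides invertibility.

\begin{thm}\label{finite}
Fix the constants of $T$ and a number $M\ge1$. There are a finite-dimensional space $\EE\subset\DD$ and numbers $\eps,M'>0$, depending only on these data, with the following property. Say that $g$ is regular if for every $f\in\EE$ there are $u,v\in L^2$ with
$$
\|u\|,\ \|v\|\le M\|f\|,\qquad \|Tu-f_g\|,\ \|T^*v-f_g\|\le\eps\|f\|.
$$
If every $g$ is regular, then $T$ is invertible and $\|T^{-1}\|\le M'$. If every $g$ outside a compact subset of $\R^{n+1}_+$ is regular, then $T$ is Fredholm.
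\end{thm}

To our knowledge, no such criterion was available for general Calder\'on-Zygmund operators. The closest result that we know for paraproducts is Pereyra's study of the resolvents of dyadic paraproducts by reverse H\"older conditions \cite{P}.

Theorem \ref{main} also extends the compactness theory from single operators to the algebra they generate. Let $\fA$ be the unital $C^*$-algebra generated by countably many Calder\'on-Zygmund operators. Put $U_gf=f_g$ and $A_g=U_g^*AU_g$. Every sequence tending to $\infty$ has a subsequence along which $A_g$ converges weakly for all $A\in\fA$. The limit is a unital completely positive map on $\fA$, and we call its minimal Stinespring dilation a \emph{limit representation}. We write $\|\cdot\|_e$ and $\sigma_e$ for the essential norm and spectrum.

\begin{thm}\label{algebra}
Let $A\in\fA$, and let $\pi$ range over the limit representations.
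\begin{enumerate}
\item $A$ is compact if and only if $CAB$ is weakly compact for all $B,C\in\fA$.
\item $\|A\|_e=\sup_\pi\|\pi(A)\|$.
\item $A$ is Fredholm if and only if all $\pi(A)$ are invertible and $\sup_\pi\|\pi(A)^{-1}\|<\infty$.
\end{enumerate}
\end{thm}

On the Bergman space, the corresponding passage from Toeplitz operators to the Toeplitz algebra and its Fredholm theory was made in \cite{AZ,Su,MSW,Ha}. For a single operator, one bump function determines the essential norm exactly. In the three corollaries below, $m=1$.

\begin{cor}\label{bump}
Let $T$ be a Calder\'on-Zygmund operator and let $\phi\in\DD$ have nonzero integral. Then
$$
\|T\|_e=\lim_{k\to\infty}\ \limsup_{g\to\infty}\big(\|(T^*T)^k\phi_g\|+\|(TT^*)^k\phi_g\|\big)^{1/(2k)}.
$$
If $T=T^*$, then $\sigma_e(T)$ is the closure of the union of the supports of the weak limit points, as $g\to\infty$, of the spectral measures of $T$ at the vectors $\phi_g$.
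\end{cor}

The test simplifies when either hypothesis of Theorem B is kept and the other is dropped. We identify a cube with the point (side length, center) of $\R^{n+1}_+$.

\begin{cor}\label{halves}
Let $T$ be a Calder\'on-Zygmund operator and $\lambda\in\C$.
\begin{enumerate}
\item If $T$ is weakly compact, then $T-\lambda$ is Fredholm if and only if there are functions $u_Q,v_Q$, indexed by cubes, with $\|u_Q\|+\|v_Q\|=O(|Q|^{1/2})$ and
$$
\|(T-\lambda)u_Q-1_Q\|+\|(T-\lambda)^*v_Q-1_Q\|=o(|Q|^{1/2})\qquad\text{as }Q\to\infty.
$$
\item If $T1,T^*1\in\mathrm{CMO}$, then $T-\lambda$ is Fredholm if and only if the weak limit points of $T_g-\lambda$ as $g\to\infty$ are invertible, with uniformly bounded inverses.
\end{enumerate}
\end{cor}

Part (2) is the case within reach of \cite{SW}; we include it for comparison.

Finally, let $\Phi:\R^n\to\R$ be Lipschitz, $X(x)=(x,\Phi(x))$ and $\nu=(-\nabla\Phi,1)$. The double layer operator of the graph is $\mathsf K=\sum_{j=1}^{n+1}\mathsf R_j\nu_j$, where $\mathsf R_j$ has the kernel $c_n(X(x)-X(y))_j|X(x)-X(y)|^{-n-1}$. Essential spectra of double layers have been described under structural assumptions such as local dilation invariance \cite{CHPV}. No such assumption is made here.

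\begin{cor}\label{layer}
The operator $\lambda-\mathsf K$ is Fredholm on $L^2$ if and only if each of the equations
$$
(\lambda-\mathsf K)u=f_g,\quad(\lambda-\mathsf K)u=\mathsf R_jf_g,\quad(\lambda-\mathsf K)^*u=f_g,\quad(\lambda-\mathsf K)^*u=\nu_jf_g
$$
is approximately solvable in the sense of \eqref{ws}.
\end{cor}

Our arguments are specific to $L^2$, and they give no formula for the index.

Section \ref{prelim} fixes notation and describes the method. Section \ref{mart} proves a testing theorem for the inverses of martingale operators. Section \ref{CZ} transfers it to $\R^n$ and proves Theorems \ref{main} and \ref{finite}. Section \ref{conseq} contains the proofs of Theorem \ref{algebra} and the corollaries.

\section{Preliminaries}\label{prelim}

The notation $A\lesssim B$ means $A\le CB$; the parameters on which $C$ may depend are specified in each section. Here they are the constants of $T$ and the wavelets. Unlabelled norms are $L^2$ norms or operator norms on $L^2$. The map $g\mapsto U_g$ is a unitary representation of the $ax+b$ group. We have $f_g\to0$ weakly as $g\to\infty$, and $T_g$ has the same constants as $T$.

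\begin{lemma}\label{comm}
Fix a scalar $\chi\in C_c^\infty$. As $T$ ranges over the Calder\'on-Zygmund operators with given constants, the commutators $[T,\chi]$ form a norm-precompact set of compact operators.
\end{lemma}

\begin{proof}
Since $T$ is a weak limit of truncations plus a multiplication operator \cite[Chapter I]{S}, the commutator has the kernel $K(x,y)(\chi(y)-\chi(x))$. Cut this smoothly into the parts where $|x-y|\lesssim\rho$, where $|x-y|\gtrsim1/\rho$, and the rest. The first part has norm $O(\rho)$ by Schur's test. The second has Hilbert-Schmidt norm $O(\rho^{n/2})$. The Arzel\`a-Ascoli theorem applies to the third.
\end{proof}

We use the standard facts on wavelets in \cite{M,MC}. Let $\{\psi_I\}$ be a real, compactly supported, $C^2$ orthonormal wavelet basis coming from a multiresolution analysis. An index $I$ is a dyadic cube with one of $2^n-1$ labels, and we treat it as a cube. Its side length is $\ell_I$, and $\lambda I$ is the closed concentric cube of side $\lambda\ell_I$. Let $\varphi_I$ be the scaling function of the cube, normalized by $\int\varphi_I=1$. Both $\psi_I$ and $\varphi_I$ are supported in $I^*=c_0I$ for a fixed $c_0\ge1$. Write
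$$
I\prec J\quad\text{if}\quad\ell_I<\ell_J\ \text{ and }\ I^*\cap J^*\ne\emptyset.
$$
Then $\int\varphi_I\psi_J=0$ unless $I\prec J$. Put $u_I=\int u\psi_I$ and $P_{\mathcal A}u=\sum_{I\in\mathcal A}u_I\psi_I$. The projections $P_{\mathcal A}$ are uniformly bounded on $L^p$ for $1<p<\infty$. We have $\|\beta\|_{\mathrm{BMO}}^2\approx\sup_R|R|^{-1}\sum_{I\subset R}|\beta_I|^2$, with the supremum over dyadic cubes. For a matrix function $\beta$, the paraproduct
$$
\Pi_\beta u=\sum_I\beta_I\Big(\int u\varphi_I\Big)\psi_I
$$
is a Calder\'on-Zygmund operator whose constants are controlled by $\|\beta\|_{\mathrm{BMO}}$.

Given $L_0\ge c_0$, write $I\sim J$ if $I^*\subset L_0J$ and $J^*\subset L_0I$.

\begin{lemma}\label{band}
Let $T=T^*$ be a Calder\'on-Zygmund operator, $\beta=T1$ and $0<\eps<1$. There is $L_0$, depending only on $\eps$ and the constants of $T$, and a self-adjoint $S$ with $\|S\|\lesssim1$ whose wavelet matrix is supported on the pairs $I\sim J$, such that
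$$
\|T-(S+\Pi_\beta+\Pi_\beta^*)\|\le\eps.
$$
\end{lemma}

\begin{proof}
The self-adjoint operator $T-\Pi_\beta-\Pi_\beta^*$ annihilates constants. By \cite[Chapter 8]{MC}, its matrix entries with $\ell_I\le\ell_J$ are at most $C(\ell_I/\ell_J)^{n/2+\delta'}(1+\operatorname{dist}(I,J)/\ell_J)^{-n-\delta'}$ for some $\delta'>0$. By Schur's test with the weight $|I|^{1/2}$, the entries with $I\not\sim J$ define an operator whose norm tends to $0$ as $L_0\to\infty$.
\end{proof}

\begin{lemma}\label{smallmass}
Suppose that $\|\beta\|_{\mathrm{BMO}}\lesssim1$ and that $\sum_{I\prec J}|\beta_I|^2\lesssim\eta|J|$ for all $J\in\HH$. Then $\|\Pi_\beta P_\HH\|\lesssim\eta^{1/6}$.
\end{lemma}

\begin{proof}
Let $h$ be bounded with compact support and let $J_0\in\HH$. Only the terms with $I\prec J_0$ contribute to $(\Pi_\beta^*h)_J$ when $J\subset J_0$. Since paraproducts with symbol $h$ are bounded,
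$$
\sum_{J\subset J_0}|(\Pi^*_\beta h)_J|^2\le\Big\|\sum_{I\prec J_0}\beta_I^*h_I\varphi_I\Big\|^2\lesssim\|h\|_\infty^2\sum_{I\prec J_0}|\beta_I|^2\lesssim\eta|J_0|\,\|h\|_\infty^2.
$$
Sum over the maximal cubes of $\HH$ inside a given dyadic cube. This shows that $P_\HH\Pi_\beta^*$ maps $L^\infty$ to $\mathrm{BMO}$ with norm $\lesssim\eta^{1/2}$. It is also bounded on $L^{4/3}$, and interpolation gives the claim.
\end{proof}

The proof of Theorem \ref{finite} has two parts. We first treat operators that respect a filtration exactly, like the perfect dyadic operators of \cite{AHMTT}, with constants that do not depend on the filtration. We then approximate $T$ by such an operator, using random grids and good cubes in the manner of Nazarov, Treil and Volberg \cite{NTV}. Cutting $T$ along a grid can create new spectrum. We prevent this by placing a dissipative term along the cuts, in the way that absorbing potentials are used in scattering theory. A second difficulty is that the approximation is good only on average, whereas the test must be passed on every cell. For this reason the random choices are made part of the filtration.

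\section{Invertibility characterization for martingale operators}\label{mart}

Let $X$ be a finite measure space with a rooted tree of subsets, called cells, that generate its $\sigma$-algebra. The root is $X$, and each cell is the disjoint union of finitely many children of positive measure. No doubling is assumed. We write $|q|$ for the measure of $q$, $q'$ for a child of $q$, and $p\le q$ if $p$ is $q$ or a descendant of $q$. For $\C^m$-valued $u$, let $\la u\ra_q$ be its average on $q$, let $\|u\|_q^2=\la|u|^2\ra_q$, and put
$$
E_qu=\la u\ra_q1_q,\qquad E_q^+=\sum_{q'}E_{q'},\qquad D_q=E_q^+-E_q.
$$
For any family $(F_q)$ of vectors or matrices, put $F_q^+=\sum_{q'}F_{q'}1_{q'}$. A nonnegative sequence is \emph{Carleson} if $\sum_{p\le q}\alpha_p|p|\lesssim|q|$ for all $q$. In that case
\begin{equation}\label{carl}
\sum_q\alpha_q|q|a_q^2\lesssim\int_X\sup_{q\ni x}a_q^2 .
\end{equation}

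Consider operators $\Delta_q$ such that, with $\sigma_q=\|\Delta_qE_q\|+\|E_q\Delta_q\|$,
\begin{equation}\label{H1}
\Delta_q=E_q^+\Delta_qE_q^+,\qquad E_q\Delta_qE_q=0,\qquad\|\Delta_q\|\le M,\qquad\sum_{p\le q}\sigma_p^2|p|\le M|q|.
\end{equation}
In this section, implicit constants depend only on $M$ and $m$. Fix $\zeta\in\C$ with $1\le|\zeta|\le2$ and define
$$
Z_q=\zeta+\sum_{p\le q}\Delta_p\qquad\text{on }L^2(q).
$$
The series, summed by generations, converges strongly, and
\begin{equation}\label{maximal}
\Big\|\sup_k\Big|\sum_{p\le q,\ \operatorname{gen}p<k}\Delta_pu\Big|\Big\|\lesssim\|u\|.
\end{equation}
To see this, write $\Delta_pu=D_p\Delta_pu+E_p\Delta_pD_pu$. The first terms are martingale differences of norm at most $M\|D_pu\|+\sigma_p\|E_pu\|$, so \eqref{carl} and Doob's inequality handle them. The second terms are pointwise at most $\sigma_p\|D_pu\|_p1_p$. The sum of these majorants has norm $\lesssim\|u\|$ by duality, \eqref{carl} and Doob's inequality.

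Let $V_q\subset L^2(q)$ be the span of the constants and the ranges of $\Delta_q$ and $\Delta_q^*$.

\begin{thm}\label{martthm}
Assume \eqref{H1}. Suppose that each $Z_q$ has a bounded inverse $R_q$ and that
\begin{equation}\label{H2}
\|R_qf\|\le M\|f\|,\qquad\|R_q^*f\|\le M\|f\|\qquad\text{for all }q\text{ and }f\in V_q.
\end{equation}
Then $\|R_X\|\le C(M,m)$.
\end{thm}

The hypotheses are invariant under adjoints, and they are in force for the rest of the section. Put $R_q^+=\bigoplus_{q'}R_{q'}$. The resolvent identity gives
\begin{equation}\label{resolvent}
R_q=R_q^+-R_q\Delta_qR_q^+=R_q^+-R_q^+\Theta_qR_q^+,\qquad\Theta_q=\Delta_q-\Delta_qR_q\Delta_q.
\end{equation}
By \eqref{H1} and \eqref{H2}, we have $\Theta_q=E_q^+\Theta_qE_q^+$ and
\begin{equation}\label{theta}
\|\Theta_q\|\lesssim1,\qquad\|\Theta_qE_q\|+\|E_q\Theta_q\|\lesssim\sigma_q,\qquad\|E_q\Theta_qE_q\|\lesssim\sigma_q^2.
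\end{equation}
For $f,h\in L^2(X)$, set
$$
F_q=\la R_q(1_qf)\ra_q,\qquad H_q=\la R_q^*(1_qh)\ra_q.
$$
We show that these behave like the averages of a martingale. Define the matrix function $w_q$ by $w_qe=R_q(e1_q)$, and let $W_q=\{w_qe:e\in\C^m\}$. By \eqref{maximal} and \eqref{H2},
\begin{equation}\label{wnorm}
\|w_qe\|_q\approx|e|.
\end{equation}
If $u=w_qe$ and $p\le q$, then restricting the equation $Z_qu=e1_q$ to $p$ gives
\begin{equation}\label{nested}
1_pu=w_pe_p,\qquad\text{where }e_p\text{ is the constant value of }\ e-\sum_{p<r\le q}\Delta_ru\ \text{ on }p.
\end{equation}
In particular, $W_q\subset\bigoplus_{q'}W_{q'}$.

\begin{lemma}\label{embed}
If $(\alpha_q)$ is Carleson, then $\sum_q\alpha_q\|F_q^+\|^2\lesssim\|f\|^2$ and $\sum_q\alpha_q\|H_q^+\|^2\lesssim\|h\|^2$.
\end{lemma}

\begin{proof}
By \eqref{carl}, \eqref{maximal}, \eqref{wnorm} and \eqref{nested}, there is $1\le C\lesssim1$ such that $\sum_{p\le q}\alpha_p\|1_pu\|^2\le C\|u\|^2$ for $u\in W_q$. We use a Bellman function of the kind found in \cite{CT}. Define the operator $A_q$ on $W_q$ by
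$$
\la A_qu,u\ra=\|u\|^2+C^{-1}\sum_{p\le q}\alpha_p\|1_pu\|^2,
$$
so that $1+\alpha_q/C\le A_q\le2$. Let $h_q$ be the orthogonal projection of $h$ onto $W_q$, and put
$$
B_q=\sup_{u\in W_q}\big(2\operatorname{Re}\la h,u\ra-\la A_qu,u\ra\big)=\la A_q^{-1}h_q,h_q\ra\in[0,\|1_qh\|^2].
$$
Since $W_q\subset\bigoplus W_{q'}$,
$$
\sum_{q'}B_{q'}\ge\la(A_q-\alpha_q/C)^{-1}h_q,h_q\ra\ge B_q+\frac{\alpha_q}{4C}\|h_q\|^2.
$$
Telescoping yields $\sum\alpha_q\|h_q\|^2\le4C\|h\|^2$. Since $|q|\la H_q,e\ra=\la h_q,w_qe\ra$, we have $|q||H_q|^2\lesssim\|h_q\|^2$, and so $\sum\alpha_q|q||H_q|^2\lesssim\|h\|^2$. Now apply this to the sequence that assigns $\alpha_q$ to each child of $q$, which is again Carleson. The estimate for $F$ follows by taking adjoints.
\end{proof}

The next lemma is the main point: the testing condition forces the local solutions to oscillate little.

\begin{lemma}\label{gamma}
Let $\gamma_q=\|D_qR_qE_q\|+\|E_qR_qD_q\|$. Then $(\gamma_q^2)$ is Carleson.
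\end{lemma}

\begin{proof}
Put $Y_qu=(\la u\ra_q,\la Z_q(1_qu)\ra_q)\in\C^{2m}$ and define a nonnegative matrix $K_q$ by
$$
\la K_q\xi,\xi\ra=\sup_{u\in W_q}\big(2\operatorname{Re}\la Y_qu,\xi\ra-\|u\|_q^2\big).
$$
With $N_q=\la w_q\ra_q$ and $\Gamma_q=\la w_q^*w_q\ra_q$ we have $Y_q(w_qe)=(N_qe,e)$, so
$$
K_q=\begin{pmatrix}N_q\Gamma_q^{-1}N_q^*&N_q\Gamma_q^{-1}\\ \Gamma_q^{-1}N_q^*&\Gamma_q^{-1}\end{pmatrix}.
$$
By \eqref{wnorm}, the matrices $N_q$, $\Gamma_q^{\pm1}$ and $K_q$ are uniformly bounded. Reading off $N_q$ from the second column, we get $|N_p-N_r|\lesssim|K_p-K_r|$ for any two cells. Hence
\begin{equation}\label{NK}
\|D_qN_q^+\|_q\lesssim\kappa_q:=\|D_qK_q^+\|_q.
\end{equation}

We claim that $(\kappa_q^2)$ is Carleson. By \eqref{H1}, $\la\Delta_qu\ra_q=\la cu\ra_q$ for a matrix function $c$ that is constant on the children of $q$ and satisfies $\la c\ra_q=0$ and $\|c\|_q\lesssim\sigma_q$. Thus
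$$
Y_qu=\sum_{q'}\frac{|q'|}{|q|}(1+C_{q'})Y_{q'}u,\qquad C_{q'}=\begin{pmatrix}0&0\\c|_{q'}&0\end{pmatrix}.
$$
Fix a unit vector $\xi$ and put $k_q=\la K_q\xi,\xi\ra$. Using $W_q\subset\bigoplus W_{q'}$ and then $\la c\ra_q=0$, we obtain
$$
k_q\le\sum_{q'}\frac{|q'|}{|q|}\big\la K_{q'}(1+C_{q'}^*)\xi,(1+C_{q'}^*)\xi\big\ra\le\la k_q^+\ra_q+C(\sigma_q\kappa_q+\sigma_q^2).
$$
As $0\le k_p\lesssim1$ for all $p$, this implies
$$
\|D_qk_q^+\|_q^2=\la(k_q^+)^2\ra_q-\la k_q^+\ra_q^2\le\la(k_q^+)^2\ra_q-k_q^2+C(\sigma_q\kappa_q+\sigma_q^2).
$$
Sum over a finite set of vectors $\xi$ that determines Hermitian matrices by polarization, and let $\Psi_q=\sum_\xi k_q^2\lesssim1$. The left sides add up to at least a constant times $\kappa_q^2$. After absorbing the term $\sigma_q\kappa_q$ we find
$$
c_1\kappa_q^2\le\la\Psi_q^+\ra_q-\Psi_q+C\sigma_q^2
$$
with $c_1=c_1(m)>0$. Multiplying by $|q|$ and telescoping proves the claim.

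Finally, \eqref{resolvent} gives $E_q^+R_q(e1_q)=N_q^+e-N_q^+\Theta_q(N_q^+e)$. By \eqref{theta} and \eqref{NK}, $\|D_qR_qE_q\|\lesssim\kappa_q+\sigma_q$. The other half of $\gamma_q$ is handled by taking adjoints.
\end{proof}

\begin{proof}[Proof of Theorem \ref{martthm}]
The sequence $\alpha_q=\sigma_q^2+\gamma_q^2$ is Carleson, and in particular bounded. By \eqref{resolvent},
$$
F_q1_q=E_qF_q^+-E_qR_q\Delta_qF_q^+.
$$
Insert $E_q+D_q$ between $R_q$ and $\Delta_q$, and use $E_q\Delta_q=E_q\Delta_qD_q$. This gives
$$
\|E_qR_q\Delta_qF_q^+\|\lesssim\alpha_q^{1/2}\|D_qF_q^+\|+\alpha_q\|F_q^+\|\lesssim\|F_q^+\|.
$$
Therefore
\begin{align*}
|q||F_q|^2&\le\|F_q^+\|^2-\|D_qF_q^+\|^2+C\|F_q^+\|\big(\alpha_q^{1/2}\|D_qF_q^+\|+\alpha_q\|F_q^+\|\big)\\
&\le\sum_{q'}|q'||F_{q'}|^2-\tfrac12\|D_qF_q^+\|^2+C\alpha_q\|F_q^+\|^2.
\end{align*}
By \eqref{H2}, the sum of $|q||F_q|^2$ over any one generation is at most $M^2\|f\|^2$. Telescoping and Lemma \ref{embed} give $\sum_q\|D_qF_q^+\|^2\lesssim\|f\|^2$. Likewise $\sum_q\|D_qH_q^+\|^2\lesssim\|h\|^2$.

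Now let $f$ be constant on the cells of generation $k$; such functions, for all $k$, are dense. By \eqref{resolvent},
$$
\la R_Xf,h\ra=\sum_{\operatorname{gen}q=k}\la R_q(1_qf),h\ra-\sum_{\operatorname{gen}q<k}\la\Theta_qF_q^+,H_q^+\ra.
$$
The first sum is at most $M\|f\|\|h\|$ by \eqref{H2}. By \eqref{theta}, the second is at most a constant times
\[
\sum_q\big(\|D_qF_q^+\|+\sigma_q\|F_q^+\|\big)\big(\|D_qH_q^+\|+\sigma_q\|H_q^+\|\big)\lesssim\|f\|\|h\|.\qedhere
\]
\end{proof}

\section{$T1$ theorem for the Fredholm property of Calder\'on-Zygmund integrals}\label{CZ}

We prove a lower bound for self-adjoint operators. It involves a cube $B$, possibly empty, over which no testing is assumed. Given $0<\eta<1$, say that $J$ is \emph{near} $B$ if $J^*\cap B\neq\emptyset$ and $\eta|J|\le|B|$. Given also $L>1$ and a rectangle $Q$, put
$$
\GG^\circ(Q)=\{I:LI\subset Q,\ LI\not\subset B\},\qquad\HH^\circ(Q)=\{J:L^2J\subset Q,\ J\text{ is not near }B\}.
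$$
All cubes and rectangles have sides parallel to the axes.

\begin{prop}\label{key}
Fix the constants of $T$ and $M\ge1$. There are $\eps,\eta\in(0,1)$, numbers $L,M'$ and a finite-dimensional space $\EE\subset\DD$, depending only on these data, with the following property. Let $T=T^*$, let $Q_0$ be a cube of side $t_0$, and suppose that
\begin{equation}\label{test}
\|(T\pm i\eps)^{-1}f_{(a,b)}\|\le M\|f\|\qquad\text{for }f\in\EE,\ a\le t_0,\ b\in Q_0\setminus B.
\end{equation}
Then $\|u\|\le M'(\|Tu\|+\|1_Bu\|)$ whenever $u=P_{\HH^\circ(Q_0)}u$.
\end{prop}

The parameters are chosen in the order $\eta,\eps,L_0,L,N,\EE$, where $N$ is a large integer introduced below and $L\ge10L_0$. Unless we say otherwise, implicit constants depend only on the constants of $T$ and on the wavelets.

Replace $T$ by the approximant of Lemma \ref{band}. By the resolvent identity, \eqref{test} still holds with $2M$ in place of $M$, and we will account for the error $\eps\|u\|$ at the end. Thus
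$$
T=S+\Pi+\Pi^*,\qquad\Pi=\Pi_\beta .
$$
This is a Calder\'on-Zygmund operator whose kernel bounds may depend on $L_0$. For a set $\mathcal A$ of indices, define the self-adjoint operator
$$
T_{\mathcal A}=P_{\mathcal A}SP_{\mathcal A}+P_{\mathcal A}\Pi+\Pi^*P_{\mathcal A},\qquad\|T_{\mathcal A}\|\lesssim1.
$$

\subsection*{Random boxes}
A \emph{box} is a half-open rectangle $Q$ together with a generation and a number $t(Q)$ that bounds its side lengths. The root is $Q_0$, taken half-open, with generation $0$ and $t(Q_0)=t_0$. To \emph{split} a box $Q$ of generation $k$, choose $j$ uniformly in $\{N+1,\dots,2N\}$ and put $s=s(Q)=2^{-j}t(Q)$. Shift the standard grid of cubes of side $s$ by a vector chosen uniformly from $\frac{s}{2^kN}\{0,\dots,2^kN-1\}^n$. The nonempty intersections of $Q$ with the cubes of this grid are the \emph{pieces} of $Q$. They are boxes of generation $k+1$ with $t=s$. We continue indefinitely with independent choices, and denote the outcome by $\omega\in\Omega$.

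\begin{defin}
Let $Q$ be a split box.
\begin{enumerate}
\item $I$ is \emph{good} for $Q$ if $I\in\GG^\circ(Q)$ and $\ell_I\ge Ls(Q)$.
\item $I$ is \emph{lost} in $Q$ if $LI\subset Q$, $\ell_I<Ls(Q)$, and no piece of $Q$ contains $LI$.
\item $J$ is \emph{safe} for $Q$ if $J\in\HH^\circ(Q)$, $\ell_J\ge L^2s(Q)$, and $\sum_{I\prec J,\ I\text{ lost in }Q}|\beta_I|^2\le\eta|J|$.
\end{enumerate}
We write $\GG(Q)$ for the good indices and $\HH(Q)$ for the safe ones.
\end{defin}

If $I\sim J$ or $I\prec J$, then $LI\subset L^2J$. If $I\sim J$ and $LI\subset B$, then $J$ is near $B$. Hence, for $I\sim J$ (and in particular for $I=J$),
\begin{equation}\label{nbr}
J\in\HH^\circ(Q)\implies I\in\GG^\circ(Q),\qquad J\in\HH(Q)\implies I\in\GG(Q).
\end{equation}

\begin{lemma}\label{prob}
Let $Q$ be a box that has not yet been split. An index in $\GG^\circ(Q)$ is good for $Q$ or one of its descendants, except with probability $\lesssim(\log L)/N$. An index in $\HH^\circ(Q)$ is safe for $Q$ or one of its descendants, except with probability $\lesssim(\log L)/(\eta N)$.
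\end{lemma}

\begin{proof}
Let $\lambda\in\{L,L^2\}$ and $\lambda I\subset Q$. Call $I$ $\lambda$-placed if $\lambda I\subset R$ and $\ell_I\ge\lambda s(R)$ for some box $R$ equal to or descending from $Q$. Let $s_1>s_2>\cdots$ be the splitting scales of the successive boxes that contain the center of $I$. If $I$ is not $\lambda$-placed, then a grid with $s_i>\ell_I/\lambda$ cuts $\lambda I$. Given $s_i$, such a cut has probability $\lesssim\min(1,\lambda\ell_I/s_i)+2^{-i}/N$.

A given value $s$ occurs among the $s_i$ with probability at most $1/N$. Indeed, at most one of $t(Q),s_1,s_2,\dots$ lies in $[2^{N+1}s,2^{2N}s]$. Summing over the possible values $s>\ell_I/\lambda$, we see that $I$ fails to be $\lambda$-placed with probability $\lesssim(\log L)/N$. This gives the first assertion.

An index that is lost in some box is not $L$-placed. So for $J\in\HH^\circ(Q)$, the expected sum of $|\beta_I|^2$ over all lost $I\prec J$ is $\lesssim|J|(\log L)/N$. Markov's inequality and the case $\lambda=L^2$ give the second assertion.
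\end{proof}

\subsection*{The martingale model}
Fix the splitting of $Q_0$ and let $X=Q_0\times\Omega$, with the product of Lebesgue measure and the conditional probability. Two points $(x,\omega)$ belong to the same cell of generation $k$ if they determine the same boxes $Q_0\supset\dots\supset Q_k\ni x$ and the same splittings of these boxes, \emph{including that of $Q_k$}. Each cell has the form $q=Q\times\Omega_q$ and has finitely many children. We give $X$ the $\sigma$-algebra generated by the cells; the coordinate $x$ is measurable for it. When working in a fixed cell we divide the measure by the probability of $\Omega_q$. Then $L^2(Q)$ is isometrically the subspace of $L^2(q)$ of functions independent of $\omega$.

Let $A_q$ be the orthogonal projection of $L^2(q)$ onto the functions in $L^2(Q)$ that are constant on the pieces of $Q$. Put
$$
\Delta_q=A_q\big(T_{\GG(Q)}+iP_{\HH(Q)}\big)A_q,\qquad\zeta=-i(1+\eps).
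$$
The operator in parentheses acts on $L^2(Q)$. Both it and its adjoint send $e1_Q$ to the mean zero function $\sum_{I\in\GG(Q)}\beta_Ie\,\psi_I$. Thus $E_q\Delta_qE_q=0$ and $\sigma_q^2|Q|\lesssim\sum_{I\in\GG(Q)}|\beta_I|^2$.

For a fixed $\omega$,
\begin{equation}\label{separate}
I\in\GG(R),\quad J\in\GG(R'),\quad I\sim J\quad\implies\quad R=R'.
\end{equation}
Indeed, both boxes contain $J^*$. If $R'$, say, were a proper descendant of $R$, then $L\ell_J\le s(R)\le\ell_I/L$, which contradicts $I\sim J$. In particular, the sets $\GG(R)$ are disjoint. Since $\sum_{I\subset Q}|\beta_I|^2\lesssim|Q|$ for every rectangle, averaging in $\omega$ shows that \eqref{H1} holds with a constant $\lesssim1$.

Moreover, $0\le\operatorname{Im}\Delta_p\le D_p$, so $\operatorname{Im}Z_q\le-\eps$. Hence $Z_q$ is invertible and
\begin{equation}\label{apriori}
\|R_q\|\le1/\eps.
\end{equation}

We compare $Z_q$ with an operator that does not depend on the later choices. With $Q'$ running over the pieces of $Q$, let
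\begin{equation}\label{Y}
\GG=\GG(Q)\cup\bigcup_{Q'}\GG^\circ(Q'),\quad\HH=\HH(Q)\cup\bigcup_{Q'}\HH^\circ(Q'),\quad Y=T_\GG-i(1-P_\HH)-i\eps.
\end{equation}
The operators $Y$ and $Y^*$ preserve $L^2(Q)$.

\begin{lemma}\label{compare}
If $L$ and then $N$ are large enough, then for all cells $q$ and all $u\in L^2(Q)$,
$$
\|Z_qu-Yu\|\le\eps\|u\|,\qquad\|Z_q^*u-Y^*u\|\le\eps\|u\|.
$$
Let $Y_0$ be defined like $Y$, with $\GG^\circ(Q_0)$ and $\HH^\circ(Q_0)$ in place of $\GG$ and $\HH$. Then the average of $\|Z_Xu-Y_0u\|^2$ over the splittings of $Q_0$ is at most $\eps^2\|u\|^2$.
\end{lemma}

\begin{proof}
Fix $\omega\in\Omega_q$. Let $R$ run over $Q$ and its descendants, and let $\mathsf E_R$ average over each piece of $R$. Then
\begin{equation}\label{slice}
(Z_qu)(\cdot,\omega)=\zeta u+\sum_R\mathsf E_R\big(T_{\GG(R)}+iP_{\HH(R)}\big)\mathsf E_Ru.
\end{equation}
Put $\GG_\omega=\bigcup_R\GG(R)\subset\GG$ and $\HH_\omega=\bigcup_R\HH(R)\subset\HH$. Let $\theta_I$ stand for $\psi_I$ or for $|I|^{1/2}\varphi_I$. We claim that
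\begin{equation}\label{bessel}
\Big\|\sum_R\sum_{I\in\GG(R)}a_I(\theta_I-\mathsf E_R\theta_I)\Big\|^2\lesssim L^{-2}\sum_I|a_I|^2.
\end{equation}
We may assume that the sum is finite. Write it as $\sum_Ph_P$, where $P$ runs over the pieces of the boxes $R$, and $h_P$ is the restriction to $P$ of the inner sum for $R$. Each $h_P$ has mean zero and is Lipschitz on $P$, with constant $\lambda_P$ say. If $P'$ equals or descends from $P$, then $|\la h_P,h_{P'}\ra|\lesssim\lambda_P\lambda_{P'}t(P')^2|P'|$. Boxes with the same value of $t$ are disjoint. So with $x_s^2=\sum_{t(P)=s}s^2\lambda_P^2|P|$, the left side of \eqref{bessel} is at most a constant times $\sum_{s'\le s}(s'/s)x_sx_{s'}\lesssim\sum_sx_s^2$. For a piece $P$ of $R$,
$$
t(P)^2\lambda_P^2\lesssim\Big(\sum_{\substack{I\in\GG(R)\\I^*\cap P\ne\emptyset}}\frac{t(P)}{\ell_I}\frac{|a_I|}{|I|^{1/2}}\Big)^2\lesssim L^{-2}\sum_{\substack{I\in\GG(R)\\I^*\cap P\ne\emptyset}}\frac{|a_I|^2}{|I|},
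$$
because $\ell_I\ge Lt(P)$ and boundedly many $I$ of each size occur. Multiplying by $|P|$ and summing proves \eqref{bessel}.

Expand \eqref{slice} in the functions $\mathsf E_R\theta_I$, and recall that $\|S\|\lesssim1$ and $|\beta_I|\lesssim|I|^{1/2}$. By \eqref{bessel}, deleting all the $\mathsf E_R$ changes the operator by $O(1/L)$ in norm. By \eqref{separate}, what remains is $\zeta+T_{\GG_\omega}+iP_{\HH_\omega}$, whereas $Y=\zeta+T_\GG+iP_\HH$. With $P_\omega=P_{\GG\setminus\GG_\omega}$, the difference applied to $u$ has norm at most a constant times
$$
\|P_\omega u\|+\|P_\omega SP_\GG u\|+\|P_\omega\Pi u\|+\|P_{\HH\setminus\HH_\omega}u\|.
$$
Here random coordinate projections act on vectors that do not depend on $\omega$. By Lemma \ref{prob}, the mean square is $\lesssim\|u\|^2(\log L)/(\eta N)$. This proves the first estimate. The adjoint and $Y_0$ are treated in the same way.
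\end{proof}

The next lemma improves \eqref{apriori}, on $V_q$, to a bound independent of $\eps$.

\begin{lemma}\label{modeltest}
One can choose $\eta$, depending only on $M$ and the constants of $T$, so that the following holds. For any $\eps$, with $L_0,L,N$ as above, there is a finite-dimensional $\EE\subset\DD$ for which \eqref{test} implies
$$
\|R_qf\|+\|R_q^*f\|\lesssim M^2\|f\|\qquad\text{for all }q\text{ and }f\in V_q.
$$
\end{lemma}

\begin{proof}
We treat $R_q$; for $R_q^*$, replace $i$ by $-i$. If $\Delta_q=0$, then $V_q$ consists of constants. In that case $Z_q$ is the direct sum of the $Z_p$ over the maximal cells $p\le q$ with $\Delta_p\ne0$, and of $\zeta$ on the rest of $q$. So it suffices to consider $\Delta_q\ne0$.

Then $\GG(Q)\ne\emptyset$, and we can pick $b\in Q\setminus B$. Put $g=(t(Q),b)$. Let $f\in V_q$ with $\|f\|=1$. This function is constant on each piece of $Q$. It also takes a single value on the points of $Q$ within distance $3s(Q)$ of $\partial Q$, since good wavelets are supported far from there. So each value of $f$ is taken on a full grid cube, and
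\begin{equation}\label{fsup}
\|f\|_\infty\le s(Q)^{-n/2}\le2^{nN}t(Q)^{-n/2}.
\end{equation}
We have $\|Y\|\lesssim1$ and $\operatorname{Im}Y\le-\eps$. Thus, for a small $c\approx1$, a partial sum $u$ of $\sum_{j\ge0}(1-cY^*Y)^jcY^*f$ satisfies
$$
u\in L^2(Q),\qquad\|Yu-f\|\le\eps,
$$
with the number of terms depending only on $\eps$ and the constants of $T$. By \eqref{apriori} and Lemma \ref{compare}, $\|R_qf\|\le2\|u\|+1$. It remains to bound $\|u\|$.

\emph{Step 1: absorption.} Taking the imaginary part of $\la Yu,u\ra$ gives
\begin{equation}\label{absorb}
\|(1-P_\HH)u\|^2\le\|Yu\|\|u\|\le2\|u\|.
\end{equation}
By \eqref{nbr}, $(S-P_\GG SP_\GG)P_\HH=0$ and $(1-P_\GG)P_\HH=0$. Hence $(T-T_\GG)P_\HH=(1-P_\GG)\Pi P_\HH$.

Let $J\in\HH$ and $I\prec J$ with $I\notin\GG$. Since $LI\subset L^2J$, either $LI\subset B$, or else $J\in\HH(Q)$ and $I$ is lost in $Q$. If the first case occurs, then $J^*$ meets $B$ and so $|B|<\eta|J|$. Therefore $\sum_{I\prec J,\,I\notin\GG}|\beta_I|^2\lesssim\eta|J|$, and Lemma \ref{smallmass} gives $\|(T-T_\GG)P_\HH\|\lesssim\eta^{1/6}$. Similarly,
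$$
\|1_BP_\HH u\|\lesssim|B|^{1/2}\sum_{J\in\HH,\ J^*\cap B\ne\emptyset}|J|^{-1/2}|u_J|\lesssim\eta^{1/2}\|u\|.
$$
Put
$$
h=(T-i\eps-Y)u=(T-T_\GG)u+i(1-P_\HH)u.
$$
Together with \eqref{absorb}, these estimates show that
\begin{equation}\label{hbound}
\|h\|+\|1_Bu\|\lesssim\|u\|^{1/2}+\eta^{1/6}\|u\|.
\end{equation}
The function $v=1_{B^c}u$ satisfies
\begin{equation}\label{veq}
(T-i\eps)v=k+1_{B^c}(Yu-f),\qquad k=1_{B^c}(f+h)-[T,1_B]u.
\end{equation}
Since also $(T-i\eps)v=Yu+h-(T-i\eps)1_Bu$, we obtain
\begin{equation}\label{kbound}
\|k\|\lesssim1+\|u\|^{1/2}+\eta^{1/6}\|u\|.
\end{equation}

\emph{Step 2: compactness.} We show that $U_g^*k$ lies in a precompact subset of $L^2$ that depends only on the constants of $T$ and on $\eta,\eps,L_0,L,N$. In this step, bounds may depend on all of these. Rescale so that $g=(1,0)$. The operators $Y$, $Y^*$ and $T$ are bounded on $L^4$, so by \eqref{fsup}, $u$ and $k$ are bounded in $L^2\cap L^4$. Let $\Sigma$ be the union of the hyperplanes that contain a face of $B$ or of a piece of $Q$. The number of these hyperplanes is bounded.

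Let $O$ be a ball of radius $\rho$ at distance at least $\rho$ from $\Sigma$. We claim that $k$ is bounded and H\"older continuous on $O$, with bounds that depend in addition only on $\rho$. Outside $Q\setminus B$ we have $k=Tv$, and $v$ is supported in $Q\setminus B$. There the claim follows from the kernel estimates, which also give $|k(x)|\lesssim|x|^{-n}$ for large $x$.

If $O\subset Q\setminus B$, then $k=f+h-T(1_Bu)$ on $O$. The first term is constant there, and the kernel estimates handle the third. Since $P_\HH(S-P_\GG SP_\GG)=0$ and $\HH\subset\GG$, the second has the form
$$
h=\sum_{I\notin\HH}\big(a_I\psi_I+a_I'|I|^{1/2}\varphi_I\big),\qquad\sum_I\big(|a_I|^2+|a_I'|^2\big)\lesssim1.
$$
If $I^*$ meets $O$ and $L^2\ell_I$ is a small multiple of $\rho$, then $L^2I$ lies in one piece of $Q$ and misses $B$, so $I\in\HH$. Thus only terms with $\ell_I\gtrsim\rho$ contribute on $O$, and their sum is bounded and Lipschitz. This proves the claim.

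By the $L^4$ bound, the $L^2$ mass of $k$ in a fixed ball and within distance $3\rho$ of $\Sigma$ tends to $0$ uniformly as $\rho\to0$. The functions $k$ therefore have uniformly small tails and are equicontinuous under translation in $L^2$. The Riesz-Kolmogorov theorem gives precompactness.

\emph{Step 3: testing.} Choose a finite-dimensional $\EE\subset\DD$ such that every element of this precompact set is within $\eps$ of $\EE$. By \eqref{test}, \eqref{veq} and $\|(T-i\eps)^{-1}\|\le1/\eps$, we get $\|v\|\le2M(\|k\|+1)+2$. With \eqref{hbound} and \eqref{kbound},
$$
\|u\|\le CM\big(1+\|u\|^{1/2}+\eta^{1/6}\|u\|\big),
$$
where $C$ depends only on the constants of $T$. Choose $\eta$ with $CM\eta^{1/6}\le1/2$. Then $\|u\|\lesssim M^2$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{key}]
By Lemma \ref{modeltest} and Theorem \ref{martthm}, $\|R_X\|\le M_1$ for every splitting of $Q_0$. Here $M_1\ge1$ depends only on $M$ and the constants of $T$, and not on $\eps$. Choose $\eps=1/(6M_1)$.

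Let $u=P_{\HH^\circ(Q_0)}u$. Averaging $\|u\|^2\le M_1^2\|Z_Xu\|^2$ over the splittings of $Q_0$ and using Lemma \ref{compare}, we get $\|u\|\le M_1(\|Y_0u\|+\eps\|u\|)$. By \eqref{nbr},
$$
Y_0u=Tu-i\eps u-(1-P_{\GG^\circ(Q_0)})\Pi u.
$$
Only indices with $LI\subset B$ occur in the last term, so its norm is at most $C\|1_Bu\|$. Returning to the original operator $T$ costs a further $\eps\|u\|$. Hence $\|u\|\le M_1(\|Tu\|+C\|1_Bu\|+3\eps\|u\|)$, and the last term can be absorbed.
\end{proof}

\begin{proof}[Proof of Theorem \ref{finite}]
Passing to $\left(\begin{smallmatrix}0&T\\T^*&0\end{smallmatrix}\right)$, we may assume that $T=T^*$; the test space for the original operator is spanned by the components of the test space for the doubled one. Apply Proposition \ref{key} with $2M+1$ in place of $M$. If $g$ is regular, $f\in\EE$, and $u$ is the corresponding approximate solution, then
$$
(T\pm i\eps)^{-1}f_g=u+(T\pm i\eps)^{-1}(f_g-Tu\mp i\eps u)
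$$
has norm at most $(2M+1)\|f\|$. So the inequality in \eqref{test} holds at regular points.

If every $g$ is regular, take $B=\emptyset$ and let $Q_0$ exhaust $\R^n$. Then $\|u\|\le M'\|Tu\|$ for all finite wavelet sums. Since $T$ is self-adjoint, it is invertible and $\|T^{-1}\|\le M'$.

Now suppose that every $g$ outside a compact set is regular and that $T$ is not Fredholm. There are unit vectors $u_j\to0$ weakly with $\|Tu_j\|\to0$.

First take $B=\emptyset$ and any cube $Q_0$ so small that all $(a,b)$ with $a\le t_0$ are regular. Let $\chi\in C_c^\infty$ be supported in its interior. By Lemma \ref{comm}, $\|T(\chi u_j)\|\to0$. The indices outside $\HH^\circ(Q_0)$ whose wavelets meet $\operatorname{supp}\chi$ have side lengths bounded below, so $(1-P_{\HH^\circ(Q_0)})\chi$ is Hilbert-Schmidt. Proposition \ref{key}, applied to $P_{\HH^\circ(Q_0)}(\chi u_j)$, now gives $\|\chi u_j\|\to0$. Hence $u_j\to0$ in $L^2_{\rm loc}$.

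Next choose $B$ so large that all $(a,b)$ with $b\notin B$ are regular. The wavelets near $B$ are supported in a fixed bounded set. We can therefore choose cubes $Q_0^j$ so large that $\tilde u_j=P_{\HH^\circ(Q_0^j)}u_j$ satisfies $\|\tilde u_j-u_j\|\to0$. Proposition \ref{key} gives $\|\tilde u_j\|\le M'(\|T\tilde u_j\|+\|1_B\tilde u_j\|)\to0$, which is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $T$ be Fredholm and let $R$ be an inverse modulo compact operators. Since $f_g\to0$ weakly, $\|TRf_g-f_g\|\to0$ and $\|T^*R^*f_g-f_g\|\to0$. Conversely, suppose that $T$ and $T^*$ satisfy \eqref{ws}. The convergence there is uniform on the unit sphere of the finite-dimensional space $\EE$. So every $g$ outside a compact set is regular, and Theorem \ref{finite} applies.
\end{proof}

\section{Compactness and essential spectra in the Calder\'on-Zygmund algebra}\label{conseq}

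We pass from single operators to polynomials by linearization, a device that Haagerup and Thorbj\o rnsen \cite{HT} used for random matrices. This is why Theorem \ref{main} is needed for systems of every size.

\begin{proof}[Proof of Theorem \ref{algebra}]
Let
$$
\fJ=\Big\{A\in\fA:\ \lim_{g\to\infty}\|ABf_g\|=0\ \text{ for all }B\in\fA,\ f\in L^2\Big\}.
$$
This is a closed two-sided ideal, hence self-adjoint, and it contains the compact elements of $\fA$. An operator $A$ belongs to $\fJ$ if and only if $CAB$ is weakly compact for all $B,C\in\fA$; for the converse direction take $C=B^*A^*$. It also follows from the definitions that $\fJ$ is the intersection of the kernels of the limit representations.

Let $P$ be a polynomial in the generators and their adjoints. Apply repeatedly the identity
\begin{equation}\label{lin}
\begin{pmatrix}A+BC&0\\0&1\end{pmatrix}=\begin{pmatrix}1&B\\0&1\end{pmatrix}\begin{pmatrix}A&-B\\C&1\end{pmatrix}\begin{pmatrix}1&0\\-C&1\end{pmatrix},
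\end{equation}
in which $A,B,C$ may be matrices. We obtain $P\oplus1=X\Lambda X'$, where $X,X'$ are invertible matrices over $\fA$, and the entries of $\Lambda$ are linear combinations of $1$, the generators and their adjoints. So $\Lambda$ is a Calder\'on-Zygmund operator.

Suppose that $P$ is invertible modulo $\fJ$. Then there is a matrix $R$ over $\fA$ such that $\Lambda R-1$ and $\Lambda^*R^*-1$ have entries in $\fJ$. Thus $\Lambda$ and $\Lambda^*$ are weakly surjective. By Theorem \ref{main}, $\Lambda$ is Fredholm, and so is $P$.

Applying this to $P^*P-\lambda$, we see that $\sigma_e(P^*P)$ is contained in the spectrum of $P^*P$ in $\fA/\fJ$. Hence $\|P\|_e\le\|P+\fJ\|$. By density this holds for all elements of $\fA$, so $\fJ$ consists exactly of the compact elements. This proves (1). The direct sum of the limit representations is therefore a faithful representation of the image of $\fA$ in the Calkin algebra. Faithful unital representations preserve norms and spectra, which gives (2) and (3).
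\end{proof}

\begin{proof}[Proof of Corollary \ref{bump}]
First let $T=T^*$ and let $\fA$ be generated by $T$. Since $\fA$ is commutative, the preceding proof shows that $F(T)$, for continuous $F$, is compact if and only if $\|F(T)f_g\|\to0$ for all $f$. The functions $\phi_{g'}$ span a dense subspace of $L^2$, and $(\phi_{g'})_g=\phi_{gg'}$. So it is enough to take $f=\phi$. If $\mu_g$ is the spectral measure at $\phi_g$, then $\|F(T)\phi_g\|^2=\int|F|^2d\mu_g$. Thus $F$ vanishes on $\sigma_e(T)$ if and only if it vanishes on the support of every limit point of $\mu_g$. This is the second assertion.

For general $T$, apply the same argument to $\left(\begin{smallmatrix}0&T\\T^*&0\end{smallmatrix}\right)$, with $\mu_g$ the sum of the spectral measures at $(\phi_g,0)$ and $(0,\phi_g)$. With $\mu$ ranging over the limit points,
$$
\limsup_{g\to\infty}\big(\|(T^*T)^k\phi_g\|^2+\|(TT^*)^k\phi_g\|^2\big)=\sup_\mu\int t^{4k}\,d\mu(t).
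$$
All these measures have mass $2\|\phi\|^2$. So the $4k$-th root of the right side tends to the supremum of $|t|$ over their supports, which is $\|T\|_e$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{halves}]
(1) For necessity, apply an inverse modulo compact operators, and its adjoint, to $1_Q$. For sufficiency, note that $\|[T_g,\chi]\|\to0$ for every $\chi\in C_c^\infty$, by weak compactness and Lemma \ref{comm}. Let $f=\sum c_i1_{Q_i}$ be a finite sum over disjoint cubes. By hypothesis there are $u_{i,g}$ with $\|u_{i,g}\|\le M|Q_i|^{1/2}$ and $(T_g-\lambda)u_{i,g}\to1_{Q_i}$. Take smooth $0\le\chi_i\le1$ supported in $Q_i$. Then $\sum c_i\chi_iu_{i,g}$ has norm at most $M\|f\|$, and its image under $T_g-\lambda$ tends to $\sum c_i\chi_i$. This limit can be made arbitrarily close to $f$, and such $f$ are dense. So $T-\lambda$ is weakly surjective, and the same holds for its adjoint.

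(2) Let $g_j\to\infty$ and $T_{g_j}\to T_\infty$ weakly. Given $f\in\DD$, take $\chi\in C_c^\infty$ equal to $1$ on the double of a ball $O\supset\operatorname{supp}f$. Then $T_{g_j}f=fT_{g_j}\chi+[T_{g_j},f]\chi$, and the last terms form a precompact set by Lemma \ref{comm}. On $O$, and modulo constants, $T_{g_j}\chi=T_{g_j}1-T_{g_j}(1-\chi)$. The first term tends to $0$ in $L^2(O)$ modulo constants because $T1\in\mathrm{CMO}$. The second is equicontinuous by the kernel estimates. As $T_{g_j}\chi$ is bounded in $L^2$, the set $\{T_{g_j}f\}$ is precompact. Hence $T_{g_j}\to T_\infty$ strongly, and likewise for the adjoints.

If $T-\lambda$ is Fredholm, there is $c>0$ with $\|(T_{g}-\lambda)f\|\ge c\|f\|-o(1)$ for each $f$, and similarly for the adjoint. So every $T_\infty-\lambda$ has an inverse of norm at most $1/c$. Conversely, the functions $U_{g_j}(T_\infty-\lambda)^{-1}f$, and their analogues for the adjoint, verify \eqref{ws} along a subsequence of any sequence tending to $\infty$.
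\end{proof}

\begin{proof}[Proof of Corollary \ref{layer}]
The $\mathsf R_j$ are Calder\'on-Zygmund operators by \cite{CMM}. So is
$$
\Lambda=\begin{pmatrix}\lambda&-\mathsf R\\-\nu&1\end{pmatrix},
$$
where $\mathsf R$ is the row $(\mathsf R_j)$ and $\nu$ is a column. By \eqref{lin}, $\Lambda$ is Fredholm if and only if $\lambda-\mathsf K$ is. Eliminating the second unknown turns the equations for $\Lambda$ and $\Lambda^*$ with data $(f_g,h_g)$ into
$$
(\lambda-\mathsf K)u=f_g+\mathsf Rh_g,\qquad(\lambda-\mathsf K)^*v=f_g+\nu\cdot h_g.
$$
Sufficiency now follows from Theorem \ref{main}. Necessity follows by applying an inverse modulo compact operators, since all the data tend weakly to $0$.
\end{proof}

\begin{rem}\label{sharp}
Three examples explain the form of the results.

(a) \emph{The bound $M\|f\|$ in \eqref{ws} cannot be replaced by a constant depending on $f$.} Let $n\ge5$. Take a smooth Fourier multiplier $\mathsf m\ge0$ that equals $1$ outside a compact set, vanishes only at a point $\xi_0\ne0$, and equals $|\xi-\xi_0|^2$ near $\xi_0$. The operator is self-adjoint and not Fredholm. However, $\mathsf m^{-2}$ is locally integrable, so $\sup_g\|\widehat{f_g}/\mathsf m\|<\infty$ for each $f\in\DD$.

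(b) \emph{Corollary \ref{halves}(2) fails without the $\mathrm{CMO}$ hypothesis.} Take disjoint dyadic unit cubes $Q_1,Q_2,\dots$. Put $\beta_I=k^{-1/2}|I|^{1/2}$ on the first $k$ generations inside $Q_k$, and $\beta_I=0$ otherwise. Then $\beta\in\mathrm{BMO}\setminus\mathrm{CMO}$. Since $|I|^{-1/2}\beta_I\to0$ as $I\to\infty$, the operator $T=\Pi_\beta+\Pi_\beta^*$ is weakly compact. By Theorem B it is not compact. Thus $\sigma_e(T)\neq\{0\}$, although every weak limit of $T_g$ is zero.

(c) \emph{The factors $B,C$ in Theorem \ref{algebra}(1) are needed, even if one assumes $\|Af_g\|+\|A^*f_g\|\to0$.} Let $S$ be convolution with a Gaussian and let $A=e^{i|x|^2}Se^{-i|x|^2}$. This self-adjoint product of three Calder\'on-Zygmund operators is not compact. Let $\widehat f\in C_c^\infty$. Then $\|Af_{(a,b)}\|\lesssim\|f_{(a,b)}\|_1\to0$ as $a\to0$. For $a\ge a_0$, the functions $f_{(a,b)}$ have Fourier support in a fixed ball, and the restriction of $A$ to such functions is Hilbert-Schmidt. So $\|Af_g\|\to0$ as $g\to\infty$, and by density this holds for all $f\in L^2$.
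\end{rem}

\end{document}
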